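\documentclass[twocolumn,letter]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rE}{\mathrm{E}}

\begin{document}
\title{The reliability function of universally composable secret key generation with public communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several terminals observe correlated memoryless sources and generate a secret key by interactive public communication. We study the optimal exponential rate of decrease of the sum of their disagreement probability and Eve's $L_1$ distinguishability. We determine it on an interval of rates ending at the secrecy capacity, for any number of terminals and every non-degenerate source, when Eve's side information is absent or is known to one terminal. The exponent is given by a multivariate R\'enyi information and is attained with perfect secrecy. Without side information, it strictly exceeds the sphere-packing type exponent that limits all protocols disclosing the joint type. For the binary symmetric source, it strictly exceeds the exponent of all one-way protocols. The optimal protocol adapts its communication to the joint type and conceals from Eve how much it has communicated.
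\end{abstract}

\section{Introduction}
In secret key generation, several terminals turn correlated observations into a common random number that is unknown to an eavesdropper, Eve, who hears all their communication. The theory of its optimal rate is due to Maurer \cite{Mau} and Ahlswede and Csisz\'ar \cite{AC} for two terminals, and to Csisz\'ar and Narayan \cite{CN} for many terminals. A key that will be used in other protocols should be judged by its $L_1$ distinguishability together with the disagreement probability, since their sum controls universally composable security \cite{Can}. The optimal rate can then be refined in two ways. One fixes this sum and asks for the second order term of the key length, as was done for two terminals in \cite{HTW}. The other fixes the key rate $R$ and asks for the exponential rate of decrease of the sum, which we call the reliability function.

Tight exponents are known for the last step of a protocol, privacy amplification. For a single source $P$, Hayashi \cite{H13} showed that, above the respective critical rates, a completely random hash function has the exponent
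\begin{align}
\min_{V:H(V)\le R}D(V\|P),\label{univ}
\end{align}
while the best function designed for $P$ has the larger exponent
\begin{align}
\max_{0\le s\le1}s(H_{1+s}(P)-R).\label{spec}
\end{align}
The exponent of random hashing has since been settled even against quantum side information \cite{CGLQ,RC}. When the observations differ, however, the terminals must first reconcile them in public. Lower bounds on the exponent were derived from one-way protocols \cite{H11,H13,CTD}, and the survey \cite{STW} records its characterization as an open problem. To our knowledge, the optimal exponent was not known at any rate between zero and the capacity, even for two bits related by a binary symmetric channel.

This paper solves the problem near the capacity. Let $C(V)$ be the secrecy capacity of a source $V$. When Eve has no side information, the reliability function is
\begin{align}
E(R)=\min_{V:\;C(V)+D(V\|P)\le R}D(V\|P).\label{intro}
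\end{align}
By analogy with channel coding, one would expect the constraint $C(V)\le R$, because data of type $V$ cannot yield more than $nC(V)$ secret bits. But Eve does not know the type. An outcome of type $V$ has probability about $2^{-nC(V)}$ given the transcript and the type, and only about $2^{-n(C(V)+D(V\|P))}$ given the transcript alone. The latter is what matters to an extractor designed for the source.

To use this gain, the terminals have to communicate more when the type is bad, and Eve must not notice that they did. They have no shared key with which to signal, and they cannot afford to generate one first at a cost linear in $n$. In our protocol, a group of terminals detects by itself that it has sent enough. It then continues with random bits that look the same. The safety margin of this detection tends to zero exactly for the types that determine the exponent.

In Section \ref{s3}, we formulate the problem and state the main theorem. It also covers side information that is known to a terminal. Section \ref{s4} gives the protocol and its analysis, and Section \ref{s5} gives a converse for all interactive protocols. In Section \ref{s6}, we compare (\ref{intro}) with the limits of protocols that disclose the type and of one-way protocols. The appendices contain the proofs of Lemmas \ref{Lren}, \ref{Lpart} and \ref{Lend}.

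\subsection*{Relation with earlier papers}
Formula (\ref{intro}) extends (\ref{spec}), and the constraint $C(V)\le R$ extends (\ref{univ}). Our last step is, like that in \cite[Section IV]{H13}, an extractor that uses the whole distribution.

Sending hash bits until decoding succeeds is the method of \cite{HTW}. Merging groups of terminals as they recover each other's data is the method of the recursive data exchange protocol of Tyagi and Watanabe \cite{TW17}. Both protocols are steered by public acknowledgments, and the latter also broadcasts types. The new elements here are a way to run the merging with nothing public to steer it, the shrinking margin, and the analysis of Eve's posterior distribution as a mixture over types.

Our converse refines the conditional independence testing bound of \cite{TW15}. For two terminals, that bound contains a term $2\log(1/\eta)$, which for exponentially small $\eta$ leads to $C(V)+2D(V\|P)$ in (\ref{intro}). The refinement removes the factor $2$.

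\section{Preliminaries}\label{s2}
Logarithms are to base $2$. We write $[x]_+:=\max\{x,0\}$ and $d_1(P,Q):=\sum_x|P(x)-Q(x)|$. The R\'enyi divergence is
\[
D_\alpha(P\|Q):=\frac1{\alpha-1}\log\sum_xP(x)^\alpha Q(x)^{1-\alpha}.
\]

Let $m\ge2$ and $[m]:=\{1,\ldots,m\}$. The source is a distribution $P$ of $(A_1,\ldots,A_m,Z)$ on a finite set $\cA\times\cZ$, where $\cA=\cA_1\times\cdots\times\cA_m$. For $T\subset[m]$, put $A_T:=(A_i)_{i\in T}$. For a distribution $V$ on $\cA\times\cZ$, let $V_z$ be the conditional distribution given $Z=z$, and let $H_V(T)$ be the conditional entropy $H(A_T|Z)$ under $V$. The function $T\mapsto H_V(T)$ is increasing and submodular.

For a partition $\pi$ of $[m]$ into $l\ge2$ blocks, define
\begin{align*}
I_\pi(V)&:=\frac1{l-1}\Bigl(\sum_{B\in\pi}H_V(B)-H_V([m])\Bigr),\\
C(V)&:=\min_\pi I_\pi(V).
\end{align*}
When $Z$ is known to the terminals, $C(P)$ is the secrecy capacity \cite{CN,CZ}. For $m=2$ it is $I(A_1;A_2|Z)$. For $V$ with support inside that of $P$, we also define
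\begin{align*}
D_c(V)&:=D(V\|P)-D(V^Z\|P^Z),\\
\Gamma_\pi(V)&:=I_\pi(V)+D_c(V),\\
\Gamma(V)&:=C(V)+D_c(V).
\end{align*}
All minimizations over $V$ are over such distributions.

We use the type method \cite{CK}. The number of types of length $n$ is at most $N:=(n+1)^{|\cA||\cZ|}$. The probability that $Z^n$ has type $V^Z$ lies between $N^{-1}2^{-nD(V^Z\|P^Z)}$ and $2^{-nD(V^Z\|P^Z)}$. Fix $\bz\in\cZ^n$, let $P_\bz$ be the distribution of $A^n$ given $Z^n=\bz$, and let $\cT_V$ be the set of $\ba\in\cA^n$ such that $(\ba,\bz)$ has type $V$. For $\ba\in\cT_V$,
\begin{align}
P_\bz(\ba)&=2^{-n(H_V([m])+D_c(V))},\label{t1}\\
N^{-1}2^{nH_V([m])}&\le|\cT_V|\le2^{nH_V([m])}.\label{t2}
\end{align}
For $S\subset T$ and given $\ba_S$, the number of extensions $\ba_T$ such that $(\ba_T,\bz)$ has a given type $V$ is at most
\begin{align}
2^{n(H_V(T)-H_V(S))}.\label{t3}
\end{align}

Finally, we recall Janson's inequality \cite[Theorem 2.14]{JLR}. Take a finite family of independent events. Let each $Y_j$ be the indicator of the intersection of some subfamily, and let $Y:=\sum_jY_j$. Let $\Sigma$ be the sum of $\rE[Y_jY_k]$ over the ordered pairs whose subfamilies overlap, including $j=k$. Then
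\begin{align}
\Pr\{Y\le\rE Y/2\}\le\exp\bigl(-(\rE Y)^2/(8\Sigma)\bigr).\label{jan}
\end{align}

\section{Secret key generation with public communication}\label{s3}
\subsection{Formulation}
Terminal $i$ observes $A_i^n$ and Eve observes $Z^n$, where the $n$ samples are independent with distribution $P$. In a protocol $\Phi$, the terminals broadcast finitely many messages from finite sets. Each message depends on the sender's observation, its private randomness, and the earlier messages. There is no limit on the amount of communication and no initially shared key. Let $F$ be the whole transcript. At the end, terminal $i$ outputs $K_i\in\{0,\ldots,M-1\}$. We put
\begin{align*}
\epsilon(\Phi)&:=\Pr\{K_i\ne K_1\text{ for some }i\},\\
d_1(\Phi|Z)&:=d_1(P^{K_1FZ^n},P_{\rm mix}\times P^{FZ^n}),\\
\Delta(\Phi)&:=\epsilon(\Phi)+\tfrac12d_1(\Phi|Z),
\end{align*}
where $P_{\rm mix}$ is uniform. Note that $\Delta(\Phi)$ is the average of its conditional values given $Z^n$.

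Let $\Delta_n(R)$ be the infimum of $\Delta(\Phi)$ over all protocols with $M\ge2^{nR}$. Let $\underline E(R)$ and $\overline E(R)$ be the lower and upper limits of $\frac{-1}n\log\Delta_n(R)$. When they agree, we write $E(R)$.

\subsection{Main result}
For a partition $\pi$ with $l$ blocks and $s>0$, put
\[
\alpha:=\frac{(l-1)(1+s)}{(l-1)(1+s)+s},
\]
and define
\begin{align*}
J_{\pi,s}(z)&:=\frac1{l-1}\min_{\{Q_B\}}D_\alpha\Bigl(P_z\Big\|\prod_{B\in\pi}Q_B\Bigr),\\
J_{\pi,s}&:=\frac{-1}s\log\sum_zP^Z(z)2^{-sJ_{\pi,s}(z)}.
\end{align*}
Here $Q_B$ ranges over the distributions of $A_B$. At $s=0$ we read $sJ_{\pi,s}$ as $0$. For two terminals and constant $Z$, $J_{\pi,s}$ is the dependence measure of order $\frac{1+s}{1+2s}$ studied by Lapidoth and Pfister \cite{LP}.

\begin{lem}\label{Lren}
The function $\Gamma_\pi$ is convex, and for $s\ge0$,
\[
\min_V\{D(V\|P)+s\Gamma_\pi(V)\}=sJ_{\pi,s}.
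\]
\end{lem}
The proof is given in Appendix \ref{aA}. The minimizer $V_{\pi,s}$ is unique because $D(\cdot\|P)$ is strictly convex. We call
\[
R_\pi:=\Gamma_\pi(V_{\pi,1/m})
\]
the critical rate of $\pi$.

We call $P$ \emph{non-degenerate} when, for some $\pi$ with $I_\pi(P)=C(P)$, the information density
\[
\imath_\pi(a,z):=\log\frac{P(a|z)}{\prod_{B\in\pi}P(a_B|z)}
\]
is not constant on the support of $P$.

\begin{thm}\label{Tmain}
Assume that $P$ is non-degenerate and that $Z$ is a function of one of the $A_i$, for example a constant. Then there is $R_c<C(P)$ such that, for all positive $R\in(R_c,C(P))$,
\begin{align}
E(R)&=\min_{V:\Gamma(V)\le R}D(V\|P)\nonumber\\
&=\min_\pi\max_{0\le s\le1/m}s(J_{\pi,s}-R).\label{main}
\end{align}
More precisely, (\ref{main}) holds at every $R\in(0,C(P))$ for which some $\pi$ attaining the last minimum has $R_\pi<R$. In particular, for two terminals we can take $R_c=R_\pi$. The exponent is attained by protocols with $d_1(\Phi|Z)=0$.
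\end{thm}

Theorem \ref{Tmain} follows from two bounds, which hold at every positive rate and do not need non-degeneracy.

\begin{thm}[Direct part]\label{Tdir}
If $Z$ is a function of one of the $A_i$, then
\[
\underline E(R)\ge E_l(R):=\min_V\Bigl\{D(V\|P)+\frac{[\Gamma(V)-R]_+}m\Bigr\},
\]
and this bound is attained with $d_1(\Phi|Z)=0$.
\end{thm}

\begin{thm}[Converse part]\label{Tcon}
For every source,
\[
\overline E(R)\le E_u(R):=\inf_{V:\Gamma(V)<R}D(V\|P).
\]
\end{thm}

\begin{IEEEproof}[Proof of Theorem \ref{Tmain}]
Clearly
\[
E_l(R)\le\min_{V:\Gamma(V)\le R}D(V\|P)\le E_u(R).
\]
By Lemma \ref{Lren} and the minimax theorem, $E_l(R)=\min_\pi E_\pi(R)$, where
\[
E_\pi(R):=\max_{0\le s\le1/m}s(J_{\pi,s}-R).
\]
Suppose that $\pi$ attains the minimum and $R_\pi<R$. For $s\ge1/m$,
\begin{align*}
s(J_{\pi,s}-R)&\le D(V_{\pi,1/m}\|P)+s(R_\pi-R)\\
&\le\tfrac1m(J_{\pi,1/m}-R).
\end{align*}
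So $E_\pi(R)$ is the supremum over all $s\ge0$. The point $V_{\pi,1/m}$ satisfies the convex constraint $\Gamma_\pi\le R$ strictly. Lagrange duality therefore gives
\[
E_\pi(R)=\inf_{V:\Gamma_\pi(V)<R}D(V\|P)\ge E_u(R).
\]
Thus the two bounds coincide, and (\ref{main}) follows.

It remains to check this situation near $C:=C(P)$. Take $\pi$ as in the definition of non-degeneracy, with $l$ blocks, and let $V_\lambda:=P\cdot(1-\lambda(\imath_\pi-\rE\imath_\pi))$. As $\lambda\downarrow0$,
\[
\Gamma_\pi(V_\lambda)=C-\lambda\frac{{\rm Var}(\imath_\pi)}{l-1}+O(\lambda^2)
\]
and $D(V_\lambda\|P)=O(\lambda^2)$. Hence $E_l(R)=O((C-R)^2)$ as $R\uparrow C$. A partition $\pi'$ with $R_{\pi'}\ge C$ has
\[
E_{\pi'}(R)\ge D(V_{\pi',1/m}\|P)+\frac{R_{\pi'}-R}m\ge\frac{C-R}m,
\]
so it does not attain the minimum for $R$ close to $C$. Each of the finitely many other partitions has $R_{\pi'}<R$ for $R$ close to $C$.
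\end{IEEEproof}

\section{Protocol concealing the type: Direct part}\label{s4}
\subsection{Key extraction from a common random variable}
Our last step decomposes a source into flat ones \cite{CG}, and does so by systematic sampling \cite{Madow}.

\begin{lem}\label{Lext}
Let $S$ and $G$ have finite ranges. Suppose that all terminals know $(S,G)$ and that Eve knows $G$. With one public message, the terminals can generate keys of size $M$ such that $K_1$ is uniform and independent of $G$ and this message, and
\[
\epsilon\le\Pr\{P^{S|G}(S|G)>1/M\}.
\]
\end{lem}
\begin{IEEEproof}
Given $G=g$, divide $[0,1)$ into half-open intervals $L_s$ of lengths $P^{S|G}(s|g)$. Terminal 1 draws $\xi$ uniformly from $L_S$. Then $\xi$ is uniform on $[0,1)$ given $G$. Hence $K_1:=\lfloor M\xi\rfloor$ is uniform and independent of $G$ and of $\zeta:=M\xi-K_1$.

If $L_S$ has length at most $1/M$, then $K_1$ is the only integer $k$ with $(k+\zeta)/M\in L_S$. So the other terminals recover $K_1$ from $\zeta$. They only need to know where $\zeta$ lies among the fractional parts of $M$ times the endpoints of the intervals. Terminal 1 announces this finite message.
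\end{IEEEproof}

\subsection{Communication schedule}\label{s4b}
Fix $R>0$ and put $\theta_0:=E_l(R)$. The terminal that knows $Z^n$ broadcasts it. Until Subsection \ref{s4e}, we fix its value $\bz$, of type $V^Z$, and consider only types with this marginal. Define
\begin{align*}
\theta&:=\theta_0-D(V^Z\|P^Z),\qquad w:=\lceil\sqrt n\rceil,\\
\tau&:=\lceil n(\theta_0+\log|\cA|)/w\rceil.
\end{align*}
The protocol will have $\tau=O(\sqrt n)$ rounds. Here and below, the constants in $O(\cdot)$ do not depend on $\bz$. For $0\le t\le\tau$, the \emph{margin} and the \emph{level} are
\[
\mu_t:=(\tau+1-t)w/m,\qquad r_t:=n(R-\theta)+m\mu_t.
\]
Thus $\mu_t>0$, $r_0\ge n\log|\cA|$ and $r_{t-1}-r_t=w$.

Put $\sigma(V):=n(\theta-D_c(V))$, and call a type $V$ \emph{regular} when $\sigma(V)\ge w$. A regular type has $D(V\|P)<\theta_0$, so the definition of $E_l$ gives $\Gamma(V)-R\ge m\sigma(V)/n$. Equivalently,
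\begin{align}
nC(V)\ge n(R-\theta)+(m+1)\sigma(V).\label{reg}
\end{align}

Next, we attach a deterministic \emph{schedule} to every nonempty $U\subset[m]$ and every type $V$ of a pair $(\ba_U,\bz)$. Start with the partition $\pi_0$ of $U$ into singletons, and with $\nu_0(T):=nH_V(T)$ for $T\subset U$. For $t=1,\ldots,\tau$, put
\[
b_t(B):=\bigl\lceil[\nu_{t-1}(B)-r_t]_+\bigr\rceil
\]
if $B\in\pi_{t-1}$ and $B\ne[m]$, and put $b_t(B):=0$ for all other $B$. Then let
\[
\nu_t(T):=\nu_{t-1}(T)-\sum_{B\subset T}b_t(B).
\]
A nonempty set $T\subset U$ is \emph{$t$-closed} when
\begin{align}
\nu_t(T)\le\nu_t(S)-\mu_t\quad\text{for all }\emptyset\ne S\subsetneq T.\label{closed}
\end{align}
Let $\pi_t$ be the family of maximal $t$-closed subsets of $U$.

The meaning is as follows. The group $B$ publishes $b_t(B)$ hash bits of its data in round $t$. About $2^{\nu_t(T)}$ candidates of the right type then remain for $\ba_T$. Condition (\ref{closed}) says that each member of $T$ can identify $\ba_T$, with $\mu_t$ bits to spare. For example, let $m=2$ and let $Z$ be constant. The two terminals merge when $r_t$ falls to about $nC(V)-\mu_t$, and about $2^{nC(V)-2\mu_t}$ candidate pairs remain.

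\begin{lem}\label{Lpart}
In every schedule, $\pi_t$ is a partition of $U$, each block of $\pi_{t-1}$ lies in a block of $\pi_t$, and $b_t(B)\le w$.
\end{lem}

\begin{lem}\label{Lend}
Let $U=[m]$ and let $V$ be regular. Then there is a first round $t^*\le\tau$ with $\pi_{t^*}=\{[m]\}$, and
\begin{align}
\mu_{t^*}&\ge\sigma(V)-w,\label{end1}\\
\nu_{t^*}([m])&\ge nR-nD_c(V)-(m^2+1)w.\label{end2}
\end{align}
\end{lem}
These lemmas are proved in Appendices \ref{aB} and \ref{aC}.

\subsection{Protocol}
For each round $t$ and each nonempty $B\subsetneq[m]$, terminal 1 draws and broadcasts a function $h_{t,B}$ from the sequences $\ba_B$ to $\{0,1\}^{w+1}$. All values of all these functions are independent and uniform. We number the bits $0,\ldots,w$, and denote the collection of functions by $h$.

We first describe the \emph{ideal execution}. It follows the schedule on $[m]$ of the type of the actual data $\ba$, which we call the true schedule. In round $t$, for each nonempty $B\subsetneq[m]$, the smallest member of $B$ broadcasts a string $X_{t,B}\in\{0,1\}^{w+1}$ formed as follows.
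\begin{enumerate}
\item If $B\in\pi_{t-1}$, the bits $0,\ldots,b_t(B)$ are copied from $h_{t,B}(\ba_B)$.
\item If $B$ is a proper subset of a block of $\pi_{t-1}$, bit $0$ is the complement of bit $0$ of $h_{t,B}(\ba_B)$.
\item Every bit not prescribed by 1) or 2) is a fresh private uniform bit.
\end{enumerate}
The number and lengths of the messages do not depend on the data. Bit $0$ tells anyone who knows $\ba_B$ that the group $B$ has been absorbed in a larger one.

To follow these rules, a terminal needs only its own block of $\pi_{t-1}$, the data of this block, and its value of $b_t$. In the \emph{real execution}, it estimates them from the messages.

Call a pair $(T,\ba'_T)$ \emph{admissible after round $t$} when the schedule on $T$ of the type of $(\ba'_T,\bz)$ has two properties:
\begin{itemize}
\item $T$ is $t$-closed;
\item for every $u\le t$ and every block $B\ne[m]$ of $\pi_{u-1}$, the bits $0,\ldots,b_u(B)$ of $X_{u,B}$ equal those of $h_{u,B}(\ba'_B)$.
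\end{itemize}
Terminal $i$ starts with the block $\{i\}$. After round $t$, unless its block is already $[m]$, it chooses an admissible pair with $i\in T$ and $\ba'_i=\ba_i$ for which $|T|$ is largest. Ties are broken arbitrarily, and if there is no such pair it takes $(\{i\},\ba_i)$. It uses $T$ as its block and $\ba'_T$ as the data of the block, and computes $b_{t+1}(T)$ from their schedule.

Let $G:=(h,X)$, where $X$ collects all the strings, and let $\tilde P$ be the joint distribution of $(A^n,G)$ in the ideal execution. After round $\tau$, the terminals apply the procedure of Lemma \ref{Lext}, designed for $\tilde P$, to their estimates of $\ba$. Wherever that procedure is undefined, they act arbitrarily. The key size is
\begin{align}
M:=\Bigl\lfloor\frac{2^{nR-(m^2+1)w-2^m\tau}}{2N}\Bigr\rfloor=2^{nR-O(\sqrt n)}.\label{size}
\end{align}

\subsection{Non-asymptotic evaluation}
First, we show that the terminals stay synchronized unless one of them finds wrong data.

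\begin{lem}\label{Lsync}
In the ideal execution, let $B^*$ be the block of $\pi_t$ containing $i$. Then $(B^*,\ba_{B^*})$ is admissible after round $t$, and its schedule gives the true value of $b_{t+1}(B^*)$. If $(T,\ba_T)$ is admissible after round $t$ and $i\in T$, then $T\subset B^*$.
\end{lem}
\begin{IEEEproof}
Say that a set \emph{crosses} $T$ when it meets both $T$ and its complement. Compare the true schedule with the schedule on $T$ of the type of $(\ba_T,\bz)$.

Suppose that no block of the true $\pi_{u-1}$ crosses $T$. By Lemma \ref{Lpart}, no earlier block does. By induction, the two schedules then have the same blocks inside $T$ up to time $u-1$, and the same $b_u$ and $\nu_u$ on the subsets of $T$. Indeed, closedness of a set depends only on the values of $\nu$ on its subsets. If no true block crosses $T$, the maximal closed subsets of $T$ are the true blocks inside $T$. Taking $T=B^*$ gives the first statement.

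Now let $(T,\ba_T)$ be admissible. If no true block of $\pi_{t-1}$ crosses $T$, then $T$ is $t$-closed in the true schedule, so $T\subset B^*$. Otherwise, let $u\le t-1$ be the first time at which some true block $B'$ crosses $T$. The two functions $\nu_u$ still agree on the subsets of $T$. Take a block $B$ at time $u$ of the schedule on $T$ that meets $B'$. It is $u$-closed in the true schedule and lies in $T$, so $B\subsetneq B'$. By rule 2), bit $0$ of $X_{u+1,B}$ differs from bit $0$ of $h_{u+1,B}(\ba_B)$. This contradicts admissibility.
\end{IEEEproof}

\begin{lem}\label{Lfalse}
The real and ideal executions can be coupled so that, except with probability
\[
\eta_1:=(N+\tau4^mN^2)\,2^{w-n\theta},
\]
the type is regular, the messages coincide, and every terminal recovers $\ba$.
\end{lem}
\begin{IEEEproof}
By (\ref{t1}) and (\ref{t2}), a type $V$ has probability at most $2^{\sigma(V)-n\theta}$. So the irregular types have total probability at most $N2^{w-n\theta}$.

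Fix $\ba$ of a regular type $V$, and use the same random bits in both executions. Call $(T,\ba'_T)$ \emph{false} when the set $S:=\{j\in T:\ba'_j=\ba_j\}$ is neither empty nor $T$. By Lemmas \ref{Lend} and \ref{Lsync}, the desired event occurs unless, in the ideal execution, a false pair is admissible after some round $t\le t^*$.

Fix $t\le t^*$, the sets $S$ and $T$, and a type $V'$ on $T$ in whose schedule $T$ is $t$-closed. Mark the quantities of this schedule with primes. By (\ref{t3}), there are at most $2^{n(H_{V'}(T)-H_{V'}(S))}$ corresponding sequences $\ba'_T$. If $B\subset T$ and $B\not\subset S$, then $\ba'_B\ne\ba_B$. So the values $h_{u,B}(\ba'_B)$ for these $B$ are independent of each other and of the ideal strings $X$. Each sequence is therefore admissible with probability at most $2^{-\beta}$, where
\[
\beta:=\sum_{u\le t}\ \sum_{B\subset T,\,B\not\subset S}b'_u(B).
\]
The expected number of admissible ones is at most
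\[
2^{\nu'_t(T)-\nu'_t(S)}\le2^{-\mu_t}\le2^{w-\sigma(V)},
\]
by (\ref{closed}) and (\ref{end1}).

There are at most $\tau4^mN$ choices of $(t,S,T,V')$. Multiplying by the probability of $V$ and summing over $V$ completes the proof.
\end{IEEEproof}

The next lemma says that Eve cannot tell an atypical execution from a typical one well enough to concentrate her posterior distribution.

\begin{lem}\label{Lpost}
If $n\theta\ge w+\log N$, then
\begin{align*}
\eta_2&:=\tilde P\{\tilde P(A^n|G)>1/M\}\\
&\le N2^{w-n\theta}+\exp\bigl(-2^{nR-O(\sqrt n)}\bigr).
\end{align*}
\end{lem}
\begin{IEEEproof}
The positions prescribed by rules 1) and 2), and which of them are complemented, depend only on the type $V$. Let $c_V(B)$ be the number of prescribed bits in the strings $X_{1,B},\ldots,X_{\tau,B}$, and let $c_V:=\sum_Bc_V(B)$. For a regular type, $b_t=0$ after $t^*$. So every nonempty $S\subset[m]$ satisfies
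\begin{align}
\sum_{B\subset S}c_V(B)\le nH_V(S)-\nu_{t^*}(S)+2^m\tau,\label{cv}
\end{align}
where the last term accounts for the bits numbered $0$.

Write $\ba\sim g$ when all bits prescribed for $\ba$ hold in $g$. Let $Q$ be the uniform distribution on all possible values of $G$. For $\ba\in\cT_V$,
\[
\tilde P(\ba,g)=P_\bz(\ba)\,2^{c_V}\,1[\ba\sim g]\,Q(g).
\]
Put $\Lambda(g):=\tilde P(g)/Q(g)$. By (\ref{t1}), (\ref{cv}) and (\ref{end2}), every $\ba$ of regular type satisfies
\begin{align}
\tilde P(\ba|g)\le\frac{2^{-nR+(m^2+1)w+2^m\tau}}{\Lambda(g)}.\label{post}
\end{align}
By (\ref{size}), this is at most $1/M$ whenever $\Lambda(g)\ge1/(2N)$. It remains to bound the probability that $\Lambda(G)<1/(2N)$. On this event $\tilde P(g)\le Q(g)$, so we may do so under $Q$.

Let $V_0$ be a most probable type. Then $P_\bz(\cT_{V_0})\ge1/N$, so $nD_c(V_0)\le\log N$ and $V_0$ is regular. Let $Y$ be the number of $\ba\in\cT_{V_0}$ with $\ba\sim G$. Under $Q$ we have $\rE Y=|\cT_{V_0}|2^{-c_{V_0}}$, and therefore
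\[
\Lambda(G)\ge P_\bz(\cT_{V_0})\frac Y{\rE Y}\ge\frac Y{N\,\rE Y}.
\]

Condition on $X$, which is independent of $h$ under $Q$. For each pair $(B,\ba_B)$, consider the event that the values $h_{t,B}(\ba_B)$, $t\le\tau$, are related to $X$ as the type $V_0$ prescribes. These events are independent and have probabilities $2^{-c_{V_0}(B)}$. The relation $\ba\sim G$ is their intersection over $B$.

Two sequences share one of these events only if the set $S$ of terminals on which they agree is nonempty. In that case, the probability that both are counted in $Y$ is
\[
2^{-2c_{V_0}+\sum_{B\subset S}c_{V_0}(B)}.
\]
By (\ref{t2}) and (\ref{t3}), there are at most $N|\cT_{V_0}|^22^{-nH_{V_0}(S)}$ such ordered pairs. Hence (\ref{cv}) gives
\[
\frac\Sigma{(\rE Y)^2}\le N\sum_{S\ne\emptyset}2^{-\nu_{t^*}(S)+2^m\tau}\le2^{-nR+O(\sqrt n)}.
\]
In the last step we used $\nu_{t^*}(S)\ge\nu_{t^*}([m])$, which holds because $[m]$ is closed, and (\ref{end2}). Now (\ref{jan}) gives the second term of the lemma. The first term is the probability of the irregular types.
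\end{IEEEproof}

\subsection{Asymptotic evaluation}\label{s4e}
\begin{IEEEproof}[Proof of Theorem \ref{Tdir}]
Fix $\bz$ with $n\theta\ge w+\log N$. In the ideal execution, with $\ba$ given to all terminals, Lemma \ref{Lext} yields a perfectly secret key with disagreement probability at most $\eta_2$. By Lemma \ref{Lfalse}, the real transcript and keys equal the ideal ones except with probability $\eta_1$. Thus the real protocol has $\epsilon\le\eta_1+\eta_2$. The triangle inequality gives $\frac12d_1\le2\eta_1$. Hence, given $\bz$,
\[
\Delta\le3\eta_1+\eta_2\le2^{-n\theta+O(\sqrt n)}.
\]
For the remaining $\bz$, the terminals output a constant, and the last bound holds trivially. The size (\ref{size}) is the same for all $\bz$. Averaging over the types of $\bz$, we obtain
\[
\Delta(\Phi)\le2^{-nE_l(R)+O(\sqrt n)}.
\]

To obtain perfect secrecy, we use a conversion from \cite{HTW}. Terminal 1 knows $(K_1,F,Z^n)$. By maximal coupling, it can privately replace $K_1$ by a variable that is uniform given $(F,Z^n)$ and differs from $K_1$ with probability $\frac12d_1(\Phi|Z)$. The new protocol has $d_1=0$ and $\epsilon\le\Delta(\Phi)$.

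Finally, we apply this construction with a rate $R'>R$. Then $M\ge2^{nR}$ for large $n$, so $\underline E(R)\ge E_l(R')$. Since $E_l$ is continuous, letting $R'\downarrow R$ proves the theorem.
\end{IEEEproof}

\section{General interactive protocols: Converse part}\label{s5}
\subsection{Non-asymptotic evaluation}
In the next lemma there is no side information, and the source is an arbitrary distribution on a finite product set.

\begin{lem}\label{Lcon}
Let $\pi$ have $l\ge2$ blocks, and let $Q=\prod_{B\in\pi}Q_B$ be a distribution. Suppose that $P(a)\le\lambda Q(a)$ for all $a$ in a set $\Omega$. Then every protocol with key size $M$ for the source $P$ satisfies
\[
\Delta(\Phi)\ge P(\Omega)-\Bigl(\frac\lambda{M^{l-1}}\Bigr)^{1/l}.
\]
\end{lem}
\begin{IEEEproof}
We use $P$ and $Q$ also for the distributions obtained by running the protocol on these sources. Given the data, the probability of a transcript and a tuple of keys is a product of one factor for each terminal. Each factor depends only on the transcript and on that terminal's data and key. So under $Q$, the keys of different blocks are conditionally independent given $F$. Choose a member $i_B$ of each block.

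Let $p(f,k)$ be the probability under $P$ that the data lie in $\Omega$, $F=f$, and all keys equal $k$. Then
\[
\sum_{f,k}p(f,k)\ge P(\Omega)-\epsilon(\Phi).
\]
Moreover, $p(f,k)\le P(F=f,K_1=k)$ and
\[
p(f,k)\le q(f,k):=\lambda Q(f)\prod_{B\in\pi}Q(K_{i_B}=k|f).
\]
Therefore,
\begin{align*}
p(f,k)\le{}&\min\Bigl\{\frac{P(f)}M,\,q(f,k)\Bigr\}\\
&+\Bigl[P(F=f,K_1=k)-\frac{P(f)}M\Bigr]_+.
\end{align*}
The last terms sum to $\frac12d_1(\Phi|Z)$. For the minimum, we use $\min\{u,v\}\le u^{1-1/l}v^{1/l}$. H\"older's inequality gives
\begin{align*}
\sum_k\prod_{B\in\pi}Q(K_{i_B}=k|f)^{1/l}&\le1,\\
\sum_fP(f)^{1-1/l}Q(f)^{1/l}&\le1.
\end{align*}
So the minima sum to at most $(\lambda/M^{l-1})^{1/l}$.
\end{IEEEproof}

\subsection{Asymptotic evaluation}
\begin{IEEEproof}[Proof of Theorem \ref{Tcon}]
Take $V$ and $\pi$ with $\Gamma_\pi(V)<R$, and types $V_n\to V$ with support inside that of $P$. Fix $\bz$ of type $V_n^Z$. We apply Lemma \ref{Lcon} to the source $P_\bz$ with $\Omega=\cT_{V_n}$. Let $Q_B$ be uniform on the sequences $\ba_B$ whose type with $\bz$ is the corresponding marginal of $V_n$. By (\ref{t1}) and (\ref{t3}), we can take
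\[
\lambda=2^{n((l-1)I_\pi(V_n)-D_c(V_n))}.
\]
For $M\ge2^{nR}$, this gives
\[
\Bigl(\frac\lambda{M^{l-1}}\Bigr)^{1/l}\le2^{-nD_c(V_n)}\,2^{-n\frac{l-1}l(R-\Gamma_\pi(V_n))}.
\]
The last factor is exponentially small, while $P_\bz(\Omega)\ge N^{-1}2^{-nD_c(V_n)}$. So for large $n$, the conditional value of $\Delta$ is at least $(2N)^{-1}2^{-nD_c(V_n)}$. Summing over $\bz$ of type $V_n^Z$ yields
\[
\Delta_n(R)\ge(2N^2)^{-1}2^{-nD(V_n\|P)}.
\]
Hence $\overline E(R)\le D(V\|P)$.
\end{IEEEproof}

\section{Comparison with existing approaches}\label{s6}
In this section, the exponent of a sequence of protocols with $M\ge2^{nR}$ means the upper limit of $\frac{-1}n\log\Delta(\Phi_n)$.

\subsection{Protocols that disclose the type}
An analysis that proves secrecy separately for each type in effect gives the type to Eve. The next proposition shows that no such analysis can reach (\ref{intro}).

\begin{proposition}\label{Ptype}
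If Eve is also told the type of $(A^n,Z^n)$, every sequence of protocols has exponent at most
\[
E_{sp}(R):=\inf_{V:C(V)<R}D(V\|P).
\]
If $Z$ is constant and (\ref{main}) holds at $R<C(P)$, then $E_{sp}(R)<E(R)$.
\end{proposition}
\begin{IEEEproof}
Let $I_\pi(V)<R$ and $V_n\to V$ as above. Given $\bz$ and the type $V_n$, the source is uniform on $\cT_{V_n}$. Lemma \ref{Lcon} applies with the same $Q_B$ and with $\lambda=N2^{n(l-1)I_\pi(V_n)}$. It shows that the conditional value of $\Delta$ tends to $1$. Since Eve knows the type, $\Delta$ is the average of such conditional values. This gives the first claim.

For the second claim, let $V$ attain the first minimum in (\ref{main}). Then $V\ne P$, so $C(V)\le R-D(V\|P)<R$. Moving $V$ slightly toward $P$ preserves $C(V)<R$ and strictly decreases $D(V\|P)$.
\end{IEEEproof}

\subsection{One-way protocols}
\begin{proposition}\label{Pone}
Let $m=2$ and let $Z$ be constant. If only terminal 1 speaks, the exponent is at most $D(V\|P)$ for every $V$ with $V^{A_1}=P^{A_1}$ and $C(V)<R$.
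\end{proposition}
\begin{IEEEproof}
We may pass to a subsequence along which the upper limit is attained and $\Delta\to0$. Run the same protocols on the source $V$. The distribution of $(F,K_1)$ does not change, so $d_1\to0$ still holds.

Apply Lemma \ref{Lcon} to $V^n$, with $Q$ the product of its two marginals and $\lambda=2^{n(C(V)+R)/2}$. By the law of large numbers, the set where $V^n\le\lambda Q$ has probability tending to $1$. Hence the disagreement probability $\epsilon'$ under $V$ tends to $1$. The data processing inequality gives
\[
nD(V\|P)\ge\epsilon'\log(1/\epsilon)-1,
\]
where $\epsilon$ is the disagreement probability under $P$. This proves the claim.
\end{IEEEproof}

\begin{example}
Let $A_1$ be a uniform bit, and let $A_2$ be its output through a binary symmetric channel with crossover probability $p\in(0,1/2)$. Let $Z$ be constant. The minimizer in Lemma \ref{Lren} is unique, so it is invariant under flipping both bits. Thus it is a source of the same form, with some crossover probability $q$. Minimizing over $q$ gives $sJ_{\pi,s}=(1+s)E_0(\rho)$, where $\rho=s/(1+s)$ and
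\[
E_0(\rho):=\rho-(1+\rho)\log\bigl(p^{\frac1{1+\rho}}+(1-p)^{\frac1{1+\rho}}\bigr)
\]
is Gallager's function \cite{Gal}. For $R_\pi<R<C(P)$, Theorem \ref{Tmain} gives
\[
E(R)=\max_{0\le\rho\le1/3}\frac{E_0(\rho)-\rho R}{1-\rho}.
\]
By Proposition \ref{Pone}, a one-way protocol in either direction has exponent at most the sphere-packing exponent
\[
\max_{\rho\ge0}\,(E_0(\rho)-\rho R),
\]
which is strictly smaller. So interaction is necessary for the optimal exponent, although it is not needed for the capacity.

For $p=0.1$ we have $C(P)\approx0.531$ and $R_\pi\approx0.388$. At $R=0.4$, the optimal exponent is about $0.0207$, and the one-way bound is about $0.0151$.
\end{example}

\begin{rem}
The same $E(R)$ is the reliability function of key generation over $n$ uses of the binary symmetric channel with public discussion, even when the inputs are chosen adaptively. Uniform inputs produce the source above. Conversely, one sample of the source simulates a channel use with input $x$ when terminal 1 publishes $x\oplus A_1$. This bit is uniform and independent of all variables of the simulated protocol.
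\end{rem}

\subsection{Identical observations}
Suppose that all $A_i$ equal one variable $A$, and that $Z$ is a function of $A$. Then $\Gamma(V)=-\sum_{a,z}V(a,z)\log P(a|z)$. By Lemma \ref{Lren}, $J_{\pi,s}$ is the conditional R\'enyi entropy
\[
H_{1+s}(A|Z):=\frac{-1}s\log\sum_{a,z}P(a,z)P(a|z)^s.
\]
No reconciliation is needed. Lemma \ref{Lext} and Markov's inequality give $\epsilon\le M^s2^{-nsH_{1+s}(A|Z)}$ for all $s\ge0$. Together with Theorem \ref{Tcon} and Lagrange duality, this yields
\[
E(R)=\max_{s\ge0}s(H_{1+s}(A|Z)-R)
\]
for every $R>\min_V\Gamma(V)$. For constant $Z$, this is (\ref{spec}), and the one public message removes the restriction $s\le1$. In the same case, $E_{sp}$ is the exponent (\ref{univ}). So the gap between universal and specialized extraction found in \cite{H13} is a special case of the gap in Proposition \ref{Ptype}.

\section{Discussion}
We have determined the reliability function of secret key generation near the capacity, over all interactive protocols and for any number of terminals. The converse and the protocol meet at the same quantity, $C(V)+D_c(V)$, and perfect secrecy costs nothing in the exponent. The direct part shows that the amount of useful communication is itself worth keeping secret.

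The result has three limitations. First, below the critical rate our bounds do not in general coincide. The restriction $s\le1/m$ comes from the margins in our protocol, and we do not claim that it is necessary. Second, when no terminal knows Eve's side information, only the converse applies. That case includes the optimal exponent of privacy amplification against noisy side information, which we do not determine. Third, the protocol uses completely random functions and exhaustive search, and it is not computationally efficient.

\appendices
\section{Proof of Lemma \ref{Lren}}\label{aA}
We have $D_c(V)=-H_V([m])-\sum_{a,z}V(a,z)\log P(a|z)$. Therefore
\begin{align*}
\Gamma_\pi(V)={}&-\frac1{l-1}\sum_{B\in\pi}\bigl(H_V([m])-H_V(B)\bigr)\\
&-\sum_{a,z}V(a,z)\log P(a|z).
\end{align*}
Each difference is a conditional entropy, which is concave in $V$. So $\Gamma_\pi$ is convex.

For $s>0$, the function $D(V\|P)+s\Gamma_\pi(V)$ equals $D(V^Z\|P^Z)$ plus the average over $z\sim V^Z$ of
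\begin{align}
(1+s)D(V_z\|P_z)+\frac s{l-1}\min_{\{Q_B\}}D\Bigl(V_z\Big\|\prod_BQ_B\Bigr).\label{inner}
\end{align}
For $u,v>0$, the Gibbs variational principle gives
\[
\min_W\{uD(W\|P_z)+vD(W\|Q)\}=vD_{u/(u+v)}(P_z\|Q).
\]
Hence the minimum of (\ref{inner}) over $V_z$ is $sJ_{\pi,s}(z)$. The same principle, applied to the minimization over $V^Z$, gives $sJ_{\pi,s}$. The case $s=0$ is trivial.

\section{Proof of Lemma \ref{Lpart}}\label{aB}
Put $\beta_t(B):=\sum_{u\le t}b_u(B)$, so that
\[
\nu_t(T)=nH_V(T)-\sum_{B\subset T}\beta_t(B).
\]
Each function $T\mapsto1[B\subset T]$ is supermodular, so $\nu_t$ is submodular. If $T$ is $t$-closed and $S$ meets $T$, we obtain
\begin{align}
\nu_t(S\cup T)&\le\nu_t(S)+\nu_t(T)-\nu_t(S\cap T)\nonumber\\
&\le\nu_t(S)-\mu_t\,1[T\not\subset S].\label{add}
\end{align}

Let $T_1$ and $T_2$ be $t$-closed and intersect, and let $\emptyset\ne S\subsetneq T_1\cup T_2$. We may assume that $S$ meets $T_1$. Apply (\ref{add}) to $(S,T_1)$ and then to $(S\cup T_1,T_2)$. At least one of the two indicators is $1$, so $\nu_t(T_1\cup T_2)\le\nu_t(S)-\mu_t$. Thus $T_1\cup T_2$ is closed. Singletons are closed, so the maximal closed sets form a partition. Since $H_V$ is increasing and $\mu_0>0$, only singletons are $0$-closed, in agreement with the definition of $\pi_0$.

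Let $B\in\pi_{t-1}$. Round $t$ does not increase $\nu(B)$, does not change $\nu(S)$ for $S\subsetneq B$, and decreases the margin. Hence $B$ is $t$-closed and lies in a block of $\pi_t$.

Finally, we show that
\begin{align}
\nu_t(B)\le r_t\quad\text{for all }B\in\pi_t,\ B\ne[m].\label{level}
\end{align}
For $t=0$ this follows from $r_0\ge n\log|\cA|$. For $t\ge1$, the block $B$ contains some $B'\in\pi_{t-1}$. The definition of $b_t$ gives $\nu_t(B')\le r_t$, and closedness gives $\nu_t(B)\le\nu_t(B')$. Now (\ref{level}) at time $t-1$ and $r_{t-1}-r_t=w$ imply $b_t(B)\le w$.

\section{Proof of Lemma \ref{Lend}}\label{aC}
We keep the notation of Appendix \ref{aB}.

\emph{Step 1.} We claim that if $T$ is a union of $l\ge1$ blocks of $\pi_t$, then one of these blocks, $B_0$, satisfies
\begin{align}
\nu_t(T)\ge\nu_t(B_0)-(l-1)\mu_t.\label{chain}
\end{align}
This is trivial for $l=1$. For $l\ge2$, the set $T$ is not closed, so some nonempty $S\subsetneq T$ has $\nu_t(S)<\nu_t(T)+\mu_t$. Let $\bar S$ be the union of the blocks that meet $S$. Repeated use of (\ref{add}) gives
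\[
\nu_t(\bar S)\le\nu_t(S)-\mu_t\,1[\bar S\ne S].
\]
If $\bar S=T$, this contradicts the choice of $S$. So $\bar S$ is a union of fewer than $l$ blocks, and $\nu_t(T)>\nu_t(\bar S)-\mu_t$. The claim follows by induction.

\emph{Step 2.} Suppose that $\pi_t$ has $l\ge2$ blocks. Every set $B$ with $\beta_t(B)>0$ lies in one of them, so
\[
\nu_t([m])=\sum_{B\in\pi_t}\nu_t(B)-n(l-1)I_{\pi_t}(V).
\]
By (\ref{chain}) with $T=[m]$ and by (\ref{level}),
\[
nC(V)\le nI_{\pi_t}(V)\le r_t+\mu_t=n(R-\theta)+(m+1)\mu_t.
\]
Comparing with (\ref{reg}), we obtain $\mu_t\ge\sigma(V)$. Since $\mu_\tau=w/m<\sigma(V)$, the round $t^*\le\tau$ exists. Applying the same inequality at $t^*-1$ gives $\mu_{t^*}\ge\sigma(V)-w/m$, which implies (\ref{end1}).

\emph{Step 3.} For $1\le k\le m$, define
\begin{align*}
\ell_t(k)&:=r_t-(k-1)\mu_t-kmw\\
&=n(R-\theta)+(m-k+1)\mu_t-kmw.
\end{align*}
This is decreasing in $t$. Call a set \emph{silent at $t$} when it is a singleton $\{i\}$ with $\beta_t(\{i\})=0$. We prove by induction on $t\le t^*$ that every $B\in\pi_t$ that is not silent at $t$ satisfies
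\begin{align}
\nu_t(B)\ge\ell_t(|B|).\label{inv}
\end{align}
At $t=0$ all blocks are silent.

Let $t\ge1$. First, every $B'\in\pi_{t-1}$ that is not silent at $t$ satisfies
\begin{align}
\nu_{t-1}(B')\ge\ell_{t-1}(|B'|).\label{prev}
\end{align}
If $B'$ was not silent at $t-1$, this is the induction hypothesis. Otherwise $b_t(B')>0$, so $\nu_{t-1}(B')>r_t\ge\ell_{t-1}(1)$.

Now let $B\in\pi_t$ be not silent at $t$. Suppose that $B\in\pi_{t-1}$. If $b_t(B)=0$, then (\ref{inv}) follows from (\ref{prev}). If $b_t(B)>0$, then $\nu_t(B)>r_t-1\ge\ell_t(|B|)$.

Suppose instead that $B$ is a union of $l\ge2$ blocks of $\pi_{t-1}$. None of them is silent at $t$. Indeed, if $\{i\}$ were, then $\beta_t$ would vanish on all sets containing $i$. This would give $\nu_t(B)\ge\nu_t(B\setminus\{i\})$, contradicting closedness. So (\ref{chain}) at time $t-1$, together with (\ref{prev}) and $b_t\le w$, gives one of these blocks $B_0$ with
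\[
\nu_t(B)\ge\ell_{t-1}(|B_0|)-(l-1)\mu_{t-1}-lw.
\]
Since $|B|\ge|B_0|+l-1$ and $2\le l\le m$, the right side is at least $\ell_{t-1}(|B|)\ge\ell_t(|B|)$. This proves (\ref{inv}).

Finally, we take $t=t^*$ and $B=[m]$ in (\ref{inv}) and use (\ref{end1}):
\begin{align*}
\nu_{t^*}([m])&\ge n(R-\theta)+\mu_{t^*}-m^2w\\
&\ge nR-nD_c(V)-(m^2+1)w.
\end{align*}
This is (\ref{end2}).

\end{document}
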